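\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\def\mbinom#1#2{\ensuremath{\left(\kern-.3em\left(\genfrac{}{}{0pt}{}{#1}{#2}\right)\kern-.3em\right)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Arithmetic of Higher Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higher continued fractions are maps $r_{i,m}$ defined by counting $m$-dimer covers of snake graphs. Musiker, Ovenhouse, Schiffler and Zhang proposed them as an approach to Hermite's problem. They asked how to invert these maps, and whether cubic irrationals have periodic expansions. We answer both questions. We give an inverse algorithm and prove that for $m=2$ it stops exactly on the rational numbers. This yields a new $q$-analog of every rational number $y\ge1$. We then show that almost no cubic irrational has a periodic expansion, and we characterize the pairs of cubic irrationals that do. If negative partial quotients are allowed, Lagrange's theorem holds in every degree.
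\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the arithmetic information carried by a \emph{higher continued fraction}. An ordinary continued fraction is finite exactly when its value is rational (Euclid). It is eventually periodic exactly when its value is a quadratic irrational (Euler and Lagrange). Hermite \cite{Her} asked for an expansion that recognizes cubic irrationals in the same way. We determine what becomes of these two classical theorems when dimer covers are replaced by double dimer covers.

Higher continued fractions were introduced by Musiker, Ovenhouse, Schiffler and Zhang \cite{MOSZ}. Write $\mbinom{a}{k}=\binom{a+k-1}{k}$, and let $\Lambda_m(a)$ be the $(m+1)\times(m+1)$ matrix with $(i,j)$-entry $\mbinom{a}{m+2-i-j}$. For example,
\[
\Lambda_1(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad
\Lambda_2(a)=\begin{pmatrix}\binom{a+1}{2}&a&1\\a&1&0\\1&0&0\end{pmatrix}.
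\]
Let $x=[a_1,\dots,a_k]\geq1$ be rational. The top-left entry of $\Lambda_m(a_1)\cdots\Lambda_m(a_k)$ counts the $m$-dimer covers of a snake graph, or equivalently the $P$-partitions of a border strip with parts at most $m$. The first column of this product, divided by its last entry, is denoted
\[
\CF_m(x)=\big(r_{m,m}(x),\dots,r_{1,m}(x),1\big)^\top .
\]
For irrational $x$ one takes the limit along the convergents. Basser, Ovenhouse and Sakarda \cite{BOS} proved that each $r_{i,m}$ is a homeomorphism of $[1,\infty)$. Burcroff, Ovenhouse, Schiffler and Zhang \cite{BOSZ} constructed $q$-analogs $r^q_{i,m}$, and showed that they have the positivity and stabilization properties of the $q$-rationals of Morier-Genoud and Ovsienko \cite{MGO}.

Thus, once $i$ and $m$ are fixed, every real $y\ge1$ has an \emph{expansion}, namely the sequence of partial quotients of $r_{i,m}^{-1}(y)$. Finite expansions give rational numbers. For $m=2$, periodic expansions give elements of cubic fields \cite[Theorem 6.16]{MOSZ}, and on this basis \cite{MOSZ} suggested the construction as an approach to Hermite's problem. Both converses were left open, as was the problem of computing the expansion (see also \cite{BOS}). Our first result is the analog of Euclid's theorem.

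\begin{thmA}(see Theorems \ref{thm:algorithm} and \ref{thm:independence})\\
The expansion of $y$ is computed by an algorithm that uses only additions and sign tests. If $m=2$, the algorithm stops if and only if $y$ is rational, so $r_{1,2}$ and $r_{2,2}$ are bijections of $\Q_{\geq1}$. More strongly, the numbers $1$, $r_{1,2}(x)$, $r_{2,2}(x)$ are linearly independent over $\Q$ for every irrational $x>1$.
\end{thmA}

The theorem does not extend to $m=3$, where $r_{2,3}\big(\frac{5-\sqrt5}{2}\big)=2$. Together with \cite{BOSZ}, it produces a new $q$-deformation of all rational numbers $y\ge1$ (Corollary \ref{cor:q}).

Our second result answers the question about cubic irrationals in the negative. The \emph{height} of an algebraic number is the largest absolute value of a coefficient of its minimal polynomial over $\Z$.

\begin{thmB}(see Theorems \ref{thm:real}, \ref{thm:sign} and \ref{thm:sparse})\\
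Let $m=2$ and $i\in\{1,2\}$. A number with an eventually periodic expansion is a totally real cubic irrational. When the totally real cubic irrationals $y>1$ are ordered by height, those with an eventually periodic expansion have density zero. For $i=2$, neither $\sqrt[3]{2}$ nor $2\cos(2\pi/7)$ has an eventually periodic expansion.
\end{thmB}

The proof uses a second vector $\tau(x)$, orthogonal to $\CF_2(x)$, which we call the \emph{dual continued fraction}. Up to signs and order, it is built in the same way as $\CF_2(x)$, with $\binom ak$ in place of $\mbinom ak$. It also supplies a correct form of Lagrange's theorem.

\begin{thmC}(see Theorem \ref{thm:lagrange} and Corollary \ref{cor:decide})\\
An irrational $x>1$ has eventually periodic partial quotients if and only if $\CF_2(x)$ is defined over a cubic field and one of its other two Galois conjugates is orthogonal to $\tau(x)$. It can be decided in finitely many steps whether a given pair of cubic irrationals equals $(r_{2,2}(x),r_{1,2}(x))$ for such an $x$.
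\end{thmC}

Finally, the obstruction in Theorem B comes entirely from requiring the partial quotients to be positive.

\begin{thmD}(see Theorem \ref{thm:signed})\\
Let $\xi=(\xi_1,\dots,\xi_m,1)^\top$ be a real vector whose entries are linearly independent over $\Q$. Then $\xi$ is the value of a periodic higher continued fraction with partial quotients in $\Z$ if and only if its entries form a basis of a number field.
\end{thmD}

We comment on earlier work. Detection of rational dependence is known for the two-dimensional algorithms of Brun and of Jacobi--Perron; see \cite{RSK} for the history. Our proof of Theorem A follows the classical strategy of forcing a nonzero integer vector to be small, and the estimate behind it is of the kind studied for other matrix monoids in \cite{AD}. The sign patterns in Section \ref{sec:periodic} are those of oscillatory matrices \cite{GK}, and sign conditions on conjugates were used for other algorithms in \cite{RSK}. Periodic representations of cubic irrationals of different kinds are given in \cite{Das,Kar,Mur}. Theorem D is a short consequence of a theorem of Gow and Tamburini \cite{GT}. Its expansions are far from unique, so it does not solve Hermite's problem. We also leave open whether $r_{m,m}$ maps $\Q_{\ge1}$ onto itself for $m\geq3$, and whether the orthogonality condition in Theorem C is automatic.

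The paper is arranged as follows. Section \ref{sec:inverse} fixes notation and gives the algorithm. Section \ref{sec:rational} completes the proof of Theorem A. Section \ref{sec:dual} constructs the dual continued fraction. Sections \ref{sec:periodic} and \ref{sec:sparse} prove Theorem B, and Section \ref{sec:lagrange} proves Theorems C and D.

\section{Inverting Higher Continued Fractions}\label{sec:inverse}

We usually drop the subscript $m$ from matrices. Let $N$ be the $(m+1)\times(m+1)$ matrix with $1$'s just above the diagonal and $0$'s elsewhere. Put $R=(I-N)^{-1}$ and $L=R^\top$; these are the upper and lower triangular matrices of $1$'s. Let $W$ be the anti-diagonal permutation matrix. Then
\[
\Lambda(a)=R^aW=WL^a,\qquad \Lambda(a)\Lambda(b)=R^aL^b .
\]
The first formula defines $\Lambda(a)$ for all $a\in\Z$. Each $\Lambda(a)$ is symmetric and lies in $\mathrm{GL}_{m+1}(\Z)$.

We write $u\sim v$ if $u$ and $v$ are proportional nonzero vectors. For an irrational $x=[a_1,a_2,\dots]>1$, put
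\[
x_k=[a_{k+1},a_{k+2},\dots],\qquad X_k=\Lambda(a_1)\cdots\Lambda(a_k).
\]
By the definition of $\CF_m$ we have
\begin{equation}\label{eq:shift}
\CF_m(x)\sim X_k\,\CF_m(x_k),
\end{equation}
with a positive constant of proportionality. We set $r_{0,m}=1$ and use the following facts.

\begin{theorem}[\cite{BOS}]\label{thm:BOS}
Let $1\le i\le m$.
\begin{enumerate}
\item[(a)] The map $r_{i,m}$ is a strictly increasing homeomorphism of $[1,\infty)$.
\item[(b)] The ratio $r_{i,m}(x)/r_{i-1,m}(x)$ is increasing in $x$, and is at least $(\lfloor x\rfloor+i-1)/i$.
\end{enumerate}
\end{theorem}

In particular, the entries of $\CF_m(x)$ are positive and weakly decreasing, and the ratio of each entry to the next tends to infinity with $x$.

\begin{definition}\label{def:algorithm}
Given $y\geq1$ and $1\le i\le m$, start with the row vector $\omega=(e_{m+1-i}-y\,e_{m+1})^\top$ and repeat the following step.
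\begin{itemize}
\item If the entries of $\omega$ have negative sum, record $R$ and replace $\omega$ by $\omega R$, its vector of partial sums from the left.
\item If they have positive sum, record $L$ and replace $\omega$ by $\omega L$, its vector of partial sums from the right.
\item If they have sum zero, stop.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:algorithm}
Let $x=r_{i,m}^{-1}(y)$. If $x=[a_1,a_2,\dots]$ is irrational, the algorithm records $R^{a_1}L^{a_2}R^{a_3}\cdots$. If $x=[a_1,\dots,a_k]$ is rational, it records the corresponding finite word, with the last exponent lowered to $a_k-1$, and stops.
\end{theorem}
\begin{proof}
The finite word $A$ described in the statement is the address of $t=[a_1,\dots,a_k]$ in the Stern--Brocot tree. The vector $\mathbf 1$ of all $1$'s equals both $Re_{m+1}$ and $Le_1$. Hence $A\mathbf 1=\Lambda(a_1)\cdots\Lambda(a_k)e_1$, which is a positive multiple of $\CF_m(t)$. So after $A$ has been recorded, the sum being tested is a positive multiple of $r_{i,m}(t)-y$. By Theorem \ref{thm:BOS}(a) it has the sign of $t-x$. The algorithm therefore performs the Stern--Brocot search for $x$.
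\end{proof}

\begin{example}
For $i=m=2$ and $y=4$ we get
\begin{multline*}
(1,0,-4)\xrightarrow{R}(1,1,-3)\xrightarrow{R}(1,2,-1)\xrightarrow{L}(2,1,-1)\\
\xrightarrow{L}(2,0,-1)\xrightarrow{L}(1,-1,-1)\xrightarrow{R}(1,0,-1).
\end{multline*}
So $r_{2,2}^{-1}(4)=[2,3,2]=\frac{16}{7}$. Indeed, the first column of $\Lambda(2)\Lambda(3)\Lambda(2)$ is $(100,61,25)^\top$.
\end{example}

\begin{example}\label{ex:m3}
For $m=3$, $i=2$ and $y=2$ the algorithm enters a loop:
\[
(0,1,0,-2)\xrightarrow{R}(0,1,1,-1)\xrightarrow{L}(1,1,0,-1)\xrightarrow{L}(1,0,-1,-1)\xrightarrow{R}(1,1,0,-1).
\]
Thus $r_{2,3}^{-1}(2)=[1,2,1,1,1,\dots]=\frac{5-\sqrt5}{2}$ is irrational.
\end{example}

\section{The Rationality Phenomenon}\label{sec:rational}

We now show that the behavior in Example \ref{ex:m3} cannot occur for $m=2$. The key point is that the inverse of $X_k$ is no larger than $X_k$ itself. Let
\[
\Lambda^\vee(a)=(I+N)^aW,\qquad Y_k=\Lambda^\vee(a_1)\cdots\Lambda^\vee(a_k).
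\]
The $(i,j)$-entry of $\Lambda^\vee(a)$ is the ordinary binomial coefficient $\binom{a}{m+2-i-j}$. We write $\|\cdot\|$ for the largest absolute value of an entry.

\begin{lemma}\label{lem:size}
Let $m\geq2$, let $x>1$ be irrational, and put $\xi=\CF_m(x)$. For $k\ge1$:
\begin{enumerate}
\item[(a)] $\|X_k^{-1}\xi\|\le\|\xi\|/\|X_k\|$, and this tends to $0$.
\item[(b)] $\|X_k^{-1}\|\le\|Y_k\|\le\|X_k\|$.
\item[(c)] If the partial quotients of $x$ are bounded, then $\|Y_k\|/\|X_k\|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $a\ge1$, the rows and columns of $\Lambda(a)$ are nonnegative and weakly decreasing. The same is then true of $X_k$, so $\|X_k\|=(X_k)_{11}$. By \eqref{eq:shift}, the vector $v=X_k^{-1}\xi$ is positive and $\|v\|=v_1$. Hence $\xi_1=(X_kv)_1\geq\|X_k\|\,\|v\|$. Also $\|X_k\|\ge\|\Lambda(1)^k\|\to\infty$.

(b) Taking absolute values of the entries of $\Lambda(a)^{-1}=W(I-N)^a$ gives $W\Lambda^\vee(a)W$. Therefore the entries of $(X_k^{-1})^\top=\Lambda(a_1)^{-1}\cdots\Lambda(a_k)^{-1}$ are bounded in absolute value by those of $WY_kW$. The second inequality follows from $\binom aj\le\mbinom aj$.

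(c) Since $m\geq2$, we have $\Lambda^\vee(b)_{11}<\Lambda(b)_{11}$ for all $b\geq1$. The first row and column of each $\Lambda(a)$ with $a\ge1$ are positive. So every entry of $\Lambda^\vee(a)\Lambda^\vee(b)\Lambda^\vee(c)$ is strictly smaller than the corresponding entry of $\Lambda(a)\Lambda(b)\Lambda(c)$. Only finitely many triples $(a,b,c)$ occur. Hence there is $\theta<1$ such that $Y_k\le\theta^{\lfloor k/3\rfloor}X_k$ entrywise.
\end{proof}

\begin{theorem}\label{thm:independence}
Let $m\ge2$ and let $x>1$ be irrational. Then the entries of $\CF_m(x)$ span a $\Q$-vector space of dimension at least $3$. In particular, $r_{1,2}$ and $r_{2,2}$ restrict to bijections of $\Q_{\geq1}$.
\end{theorem}
\begin{proof}
Suppose the dimension is at most $2$. Then $\xi=\CF_m(x)$ lies in a plane $\Pi$ spanned by two independent integer vectors $u$ and $w$. Write $u\wedge w=\xi\wedge\zeta$ with $\zeta\in\Pi$. The bivector
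\[
p_k=X_k^{-1}u\wedge X_k^{-1}w=X_k^{-1}\xi\wedge X_k^{-1}\zeta
\]
is nonzero and has integer coordinates. By Lemma \ref{lem:size}(a,b) there is a constant $C$, independent of $k$, such that
\[
1\le\|p_k\|\le C\,\frac{\|Y_k\|}{\|X_k\|}\le C .
\]
If the partial quotients of $x$ are bounded, this contradicts Lemma \ref{lem:size}(c).

Suppose they are unbounded. Since $p_k$ takes finitely many values, so does the plane $X_k^{-1}\Pi$, and this plane contains $\CF_m(x_k)$. Hence a single plane contains $\CF_m(t)$ for arbitrarily large $t$. As $m+1\geq3$, some nonzero linear form vanishes on that plane. But for large $t$, Theorem \ref{thm:BOS}(b) shows that the first nonzero term of this form, evaluated at $\CF_m(t)$, outweighs all the others. This is again a contradiction.

For the last assertion, $r_{i,2}$ is a bijection of $[1,\infty)$ that sends rationals to rationals, and we have just shown that it sends irrationals to irrationals.
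\end{proof}

Theorems \ref{thm:algorithm} and \ref{thm:independence} prove Theorem A. Example \ref{ex:m3} shows that the bound $3$ is also sharp for $m=3$.

The function $r^q_{i,m}(x)$ of \cite{BOSZ} deforms the number $r_{i,m}(x)$. For $m=2$ we now know that every rational number $y\ge1$ is deformed in this way, exactly once for each $i\in\{1,2\}$. The case $i=1$ extends the $q$-integers $[n]_q=1+q+\dots+q^{n-1}$.

\begin{corollary}\label{cor:q}
For $y\in\Q_{\ge1}$ define $\langle y\rangle_q=r^q_{1,2}\big(r_{1,2}^{-1}(y)\big)$, and write it as the quotient $\mathcal R_y(q)/\mathcal S_y(q)$ of $P$-partition generating functions given in \cite{BOSZ}.
\begin{enumerate}
\item[(a)] We have $\langle y\rangle_1=y$ and $\langle y+1\rangle_q=q\langle y\rangle_q+1$, and $\langle n\rangle_q=[n]_q$ for integers $n$.
\item[(b)] If $y>z$, then $\mathcal R_y\mathcal S_z-\mathcal R_z\mathcal S_y$ has nonnegative coefficients.
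\item[(c)] If $y_n$ tends to an irrational number $y$, the power series $\langle y_n\rangle_q$ stabilize to a series depending only on $y$.
\end{enumerate}
\end{corollary}
\begin{proof}
The recurrence of \cite{BOSZ} reads $r^q_{1,2}(n)=[n]_q$ for integers, and
\[
r^q_{1,2}\Big(a+\frac1t\Big)=[a]_q+q^{a}\,\frac{r^{q^{-1}}_{1,2}(t)}{r^{q^{-1}}_{2,2}(t)} .
\]
It follows that $r^q_{1,2}(x+1)=q\,r^q_{1,2}(x)+1$. At $q=1$ this says that $r_{1,2}$ commutes with adding $1$, and (a) follows. By Theorem \ref{thm:independence}, $r_{1,2}^{-1}$ is an increasing homeomorphism that preserves both the rationals and the irrationals. So (b) and (c) follow from the positivity and stabilization theorems of \cite[Sections 5 and 6]{BOSZ}, which are the same statements for $r^q_{1,2}$.
\end{proof}

\begin{example}
We have $r_{1,2}^{-1}(3/2)=[1,3]$, so $\langle 3/2\rangle_q=\frac{1+q^2+q^3}{1+q^2}$. This differs from the $q$-rational $[3/2]_q=\frac{1+q+q^2}{1+q}$ of \cite{MGO}.
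\end{example}

\section{Dual Continued Fractions}\label{sec:dual}

From now on $m=2$ unless stated otherwise, and we write $\CF$ for $\CF_2$. Put
\[
J=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad\text{and recall that}\qquad
\Lambda^\vee(a)=\begin{pmatrix}\binom a2&a&1\\a&1&0\\1&0&0\end{pmatrix}.
\]
A direct calculation gives
\begin{equation}\label{eq:dual}
\Lambda(a)^{-1}=J\Lambda^\vee(a)J,\qquad (X_k^{-1})^\top=JY_kJ .
\end{equation}
For $a\ge0$, both $\Lambda(a)$ and $\Lambda^\vee(a)$ have determinant $-1$, and by \eqref{eq:dual} their inverses have checkerboard signs. So all their $2\times2$ minors are at most $0$. By the Cauchy--Binet formula, every nonzero $2\times2$ minor of $X_k$ or $Y_k$ has sign $(-1)^k$.

\begin{lemma}\label{lem:cones}
Let $x>1$ be irrational. The nested cones $X_k\R^3_{\geq0}$ shrink to the ray through $\CF(x)$. The nested cones $Y_k\R^3_{\ge0}$ also shrink to a single ray, which is spanned by a positive vector.
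\end{lemma}
\begin{proof}
For $k\ge2$, the first and last columns of $X_k$ are multiples of $\CF$ evaluated at two consecutive convergents of $x$. By the signs of the minors, the ratio of any two entries of the middle column lies between the corresponding ratios for the outer columns. This proves the first claim.

We have $\Lambda^\vee(a)\geq\Lambda^\vee(1)$ entrywise, and $\Lambda^\vee(1)^4$ is positive. So $Y_4$ is positive, and it remains to show that the cones shrink to a ray. If $a_k=1$ for all large $k$, this follows from the Perron--Frobenius theorem. Assume instead that $a_k\geq2$ infinitely often.

For a nonzero vector $c\ge0$, let $t(c)$ be its first entry divided by the sum of its entries. Let $c_1,c_2,c_3$ be the columns of $Y_k$, let $w_j$ be the sum of the entries of $c_j$, and put $d_k=|t(c_1)-t(c_3)|$. By the signs of the minors, $t(c_2)$ lies between $t(c_1)$ and $t(c_3)$. We will show that $d_k\to0$. The same argument applies with the last entry in place of the first, and together these prove the lemma.

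With $a=a_{k+1}$, the columns of $Y_{k+1}$ are
\[
c_1'=\tbinom a2c_1+ac_2+c_3,\qquad c_2'=ac_1+c_2,\qquad c_3'=c_1 .
\]
In particular $w_2\geq w_3$ for every $k$, and $d_k$ is weakly decreasing. We may assume $d_k>0$. Rescale $t$ affinely so that $t(c_1)=0$ and $t(c_3)=1$, and put $s=t(c_2)\in[0,1]$ and $u=w_2/(aw_1+w_2)$. Then $t(c_3')=0$, $t(c_2')=us$, and
\begin{equation}\label{eq:contract}
\frac{d_{k+1}}{d_k}=t(c_1')=\frac{aw_2s+w_3}{\binom a2w_1+aw_2+w_3}\le\frac{1+s}{2}.
\end{equation}
So each step decreases $d_k$ by at least half the gap between the values of $t$ on the second and third columns. Applying this to the following step gives
\[
\frac{d_{k+2}}{d_k}\le t(c_1')-\frac{us}{2}.
\]
Now let $a\geq2$. Then $\binom a2\geq a(a+1)/6$, and hence
\[
t(c_1')\le\frac{(a+1)w_2}{\binom a2w_1+(a+1)w_2}\le6u .
\]
If $s\le\frac12$ or $u\le\frac18$, this bound and \eqref{eq:contract} give $t(c_1')\le\frac34$. Otherwise $us/2\geq\frac1{32}$. In all cases $d_{k+2}\le\frac{31}{32}d_k$, and so $d_k\to0$.
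\end{proof}

Call a vector in $\R^3$ \emph{one-signed} if its sign pattern is $\pm(+,+,+)$, \emph{alternating} if its sign pattern is $\pm(+,-,+)$, and \emph{split} if its first and last entries have a negative product. If $\eta$ is one-signed and $\tau$ is alternating, then the cross product
\begin{equation}\label{eq:split}
\eta\times\tau=(\eta_2\tau_3-\eta_3\tau_2,\ \ast\ ,\ \eta_1\tau_2-\eta_2\tau_1)^\top
\end{equation}
is split. Hence so is every nonzero vector orthogonal to both $\eta$ and $\tau$.

\begin{definition}
The \emph{dual continued fraction} of an irrational $x>1$ is the vector $\tau(x)$ of norm $1$ such that $J\tau(x)$ lies on the ray $\bigcap_kY_k\R^3_{\geq0}$.
\end{definition}

\begin{lemma}\label{lem:tau}
Let $x>1$ be irrational.
\begin{enumerate}
\item[(a)] The vector $\tau(x)$ is alternating, and $X_k^\top\tau(x)\sim\tau(x_k)$.
\item[(b)] If $X_k^\top u$ is alternating for infinitely many $k$, then $u\sim\tau(x)$.
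\item[(c)] The map $\tau$ is continuous on the irrational numbers.
\item[(d)] We have $\tau(x)\cdot\CF(x)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cones}, $J\tau(x)$ is positive and is a positive multiple of $Y_kJ\tau(x_k)$. By \eqref{eq:dual} we have $X_k^\top=JY_k^{-1}J$, which gives (a). It also shows that $X_k^\top u$ is alternating exactly when $Ju\in\pm Y_k\R^3_{>0}$, which gives (b). Irrationals close to $x$ have the same first $k$ partial quotients as $x$, so (c) follows from Lemma \ref{lem:cones}.

For (d), the vector $Y_k^{-1}J\tau(x)$ is positive. It stays bounded, because every column of $Y_k$ has sum at least $1$. So $X_k^\top\tau(x)$ is bounded. By Lemma \ref{lem:size}(a), the number $\tau(x)\cdot\CF(x)=\big(X_k^\top\tau(x)\big)\cdot\big(X_k^{-1}\CF(x)\big)$ must be $0$.
\end{proof}

\section{Periodic Expansions and Their Conjugates}\label{sec:periodic}

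By the theorems of Euler and Lagrange, the numbers with an eventually periodic expansion are the values of $r_{i,m}$ at quadratic irrationals. The first restriction on these values holds for every $m$.

\begin{theorem}\label{thm:real}
Let $m\geq2$ and let $x>1$ be a quadratic irrational. The entries of $\CF_m(x)$ generate a totally real number field of degree between $3$ and $m+1$. In particular, $r_{1,2}(x)$ and $r_{2,2}(x)$ are totally real cubic irrationals, and the expansion of $\sqrt[3]2$ is not eventually periodic for any $i$ and $m$.
\end{theorem}
\begin{proof}
Choose $k$ such that $x_k=[\overline{b_1,\dots,b_p}]$, with $p$ even. By \eqref{eq:shift}, $\CF_m(x_k)$ is a positive eigenvector of the positive matrix $M=R^{b_1}L^{b_2}\cdots L^{b_p}$. Its eigenvalue $\lambda$ is therefore simple, so the entries of $\CF_m(x_k)$ and of $\CF_m(x)$ lie in $\Q(\lambda)$. The matrices $R$ and $L$ are totally nonnegative, hence so is $M$. All eigenvalues of a totally nonnegative matrix are real \cite{GK}. Thus $\Q(\lambda)$ is totally real of degree at most $m+1$. The lower bound on the degree, and the irrationality of $r_{i,2}(x)$, follow from Theorem \ref{thm:independence}.
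\end{proof}

For $m=2$ we can write down the conjugates explicitly. For the rest of this section let
\[
x=[a_1,\dots,a_k,\overline{b_1,\dots,b_p}],\qquad \bar x=[\overline{b_p,\dots,b_1}],
\]
where the preperiod $k$ is minimal. Thus $k=0$ or $a_k\neq b_p$.

\begin{lemma}\label{lem:conjugates}
The two other Galois conjugates of $\xi=\CF(x)$ are
\[
\xi'\sim X_k\big(\CF(\bar x)\times\tau(x_k)\big)\qquad\text{and}\qquad\xi''\sim X_k\,\tau(\bar x).
\]
\end{lemma}
\begin{proof}
Let $M=\Lambda(b_1)\cdots\Lambda(b_p)$. Its Perron vector $\CF(x_k)$ has linearly independent entries over $\Q$, so the Perron root has degree $3$. Hence $M$ has exactly three eigenlines, and they are Galois conjugate.

Since the factors are symmetric, $M^\top$ is the corresponding product for $\bar x$. By \eqref{eq:shift} and Lemma \ref{lem:tau}(a), $\tau(\bar x)$ is an eigenvector of $M$, while $\CF(\bar x)$ and $\tau(x_k)$ are eigenvectors of $M^\top$. The cross product of the last two is then an eigenvector of $M$. The three eigenvectors $\CF(x_k)$, $\CF(\bar x)\times\tau(x_k)$ and $\tau(\bar x)$ are one-signed, split and alternating respectively, so they span the three eigenlines. Multiplying by the integer matrix $X_k$ gives the result.
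\end{proof}

\begin{lemma}\label{lem:signs}
If $k\geq2$, then $X_{k-2}^{-1}\xi'$ is one-signed. For every $k$, either $\xi'$ is one-signed or $\xi''$ is alternating.
\end{lemma}
\begin{proof}
We use the following observation:
\begin{equation}\label{eq:obs}
\text{if $u$ and $Ru$ are both split, then $RWu$ is one-signed.}
\end{equation}
Indeed, we may take $u=(\alpha,\beta,\gamma)^\top$ with $\alpha<0<\gamma$. Since $Ru$ is split, $\alpha+\beta+\gamma<0$. Then all entries of $RWu=(\alpha+\beta+\gamma,\ \alpha+\beta,\ \alpha)^\top$ are negative.

Put $b=b_p$ and write $\bar x=b+1/t$. Let $v=\CF(\bar x)\times\tau(x_k)$ and $u_j=\Lambda(j)v$, so that $u_{j+1}=Ru_j$. The vector $u_j$ is orthogonal to
\[
\Lambda(j)^{-1}\CF(\bar x)\sim L^{b-j}\CF(t)\qquad\text{and to}\qquad\Lambda(j)^{-1}\tau(x_k).
\]
For $0\le j\le b$ the first of these is one-signed, and the second is alternating by \eqref{eq:dual}. So $u_0,\dots,u_b$ are split by \eqref{eq:split}. In the same way, $\Lambda(1)u_b$ is orthogonal to the one-signed vector $\Lambda(1)^{-1}\CF(t)$ and to an alternating vector, so it is split too.

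Suppose $k\geq1$ and $a_k>b$. Applying \eqref{eq:obs} to $Wu_b$ shows that $u_{b+1}$ is one-signed. Hence so is $u_{a_k}\sim X_{k-1}^{-1}\xi'$.

Suppose $k\geq2$ and $a_k<b$. Applying \eqref{eq:obs} to $u_{a_k}$ shows that $\Lambda(1)u_{a_k}$ is one-signed. Hence so is $\Lambda(a_{k-1})u_{a_k}\sim X_{k-2}^{-1}\xi'$.

The matrices $\Lambda(a_j)$ preserve one-signed vectors. So the first claim holds, and $\xi'$ is one-signed in both of these cases.

Two cases remain. If $k=0$, then $\xi''\sim\tau(\bar x)$ is alternating. If $k=1$ and $a_1<b$, then $\xi''\sim\Lambda(a_1)\Lambda(b)^{-1}\tau(t)=(I-N)^{b-a_1}\tau(t)$, which is also alternating.
\end{proof}

\begin{theorem}\label{thm:sign}
Let $y>1$ be a totally real cubic irrational whose two other conjugates are negative. Then $r_{2,2}^{-1}(y)$ is neither rational nor quadratic.
\end{theorem}
\begin{proof}
It is not rational, because $y$ is not. If it were quadratic, the other conjugates of $y$ would be the ratios of the first to the last entry in $\xi'$ and in $\xi''$. By Lemma \ref{lem:signs}, one of these ratios is positive.
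\end{proof}

\begin{example}
The conjugates of $2\cos(2\pi/7)\approx1.247$ are approximately $-0.445$ and $-1.802$, so its expansion for $r_{2,2}$ is not eventually periodic. By contrast, $1+2\cos(2\pi/7)$ is the value of $r_{2,2}$ at the golden ratio, and its conjugates are approximately $0.555$ and $-0.802$.
\end{example}

\begin{remark}
A totally real cubic field is dense in $\R^3$ under its three embeddings. So within each such field, the numbers covered by Theorem \ref{thm:sign} are dense in $(1,\infty)$.
\end{remark}

\section{The Sparsity Phenomenon}\label{sec:sparse}

Lemma \ref{lem:conjugates} expresses three conjugates in terms of only two real parameters, $x$ and $\bar x$. This suggests that periodicity is rare, and we now prove it.

Fix $i\in\{1,2\}$. For $v\in\R^3$ let $\pi(v)=v_{3-i}/v_3\in\R\cup\{\infty\}$, so that $\pi(\CF(x))=r_{i,2}(x)$. As a map to the projective line, $\pi$ is defined and smooth away from the coordinate axes. Let $Z\subset\R^3$ be the closure of the set of triples
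\[
\big(\pi(\xi),\pi(\xi'),\pi(\xi'')\big)
\]
obtained from all quadratic irrationals $x>1$, with $\xi,\xi',\xi''$ as in Lemma \ref{lem:conjugates}.

\begin{lemma}\label{lem:null}
The set $Z$ has Lebesgue measure zero.
\end{lemma}
\begin{proof}
Fix an irrational $y>1$ and let $x=r_{i,2}^{-1}(y)$, which is irrational. The matrices $X_k$ and tails $x_k$ below refer to this $x$. By Fubini's theorem it is enough to show that, for almost every $y'$, only countably many $y''$ satisfy $(y,y',y'')\in Z$.

We first specify the exceptional values of $y'$. Put $c(t)=\CF(t)/r_{2,2}(t)$ for $t\geq1$, and $c(\infty)=e_1$. By Theorem \ref{thm:BOS}, the entries of $c$ are continuous and monotone on $[1,\infty]$. For $k\geq0$ define
\[
f_k(t)=\pi\Big(X_k\big(c(t)\times\tau(x_k)\big)\Big).
\]
The argument of $\pi$ is nonzero, since $c(t)\geq0$ and $\tau(x_k)$ is alternating. It is orthogonal to $\tau(x)$, which has no zero entry, so it does not lie on a coordinate axis. Thus $f_k$ is a continuous path of finite length in the projective line. By Banach's indicatrix theorem \cite{Ban}, such a path passes through almost every point only finitely many times. Therefore almost every $y'$ has the following properties: $y'\neq y$, and for every $k$ the set $f_k^{-1}(y')$ is finite and consists of irrational numbers.

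Fix such a $y'$, and suppose that $(y,y',y'')\in Z$. Choose quadratic irrationals $x^{(j)}$ whose triples converge to $(y,y',y'')$, and let $k_j$ be their preperiods. Then $x^{(j)}\to x$. So for each $l$, the numbers $x^{(j)}$ eventually have the same first $l$ partial quotients as $x$.

Suppose the $k_j$ are unbounded. By Lemma \ref{lem:signs}, for each $l$ the vector $\xi'$ belonging to $x^{(j)}$ lies in $\pm X_l\R^3_{\geq0}$ for infinitely many $j$. Lemma \ref{lem:cones} then gives $y'=y$, which we have excluded.

We may therefore pass to a subsequence along which $k_j=k$ is constant and the reversed periodic numbers $\bar x^{(j)}$ converge to some $t\in[1,\infty]$. By Lemmas \ref{lem:conjugates} and \ref{lem:tau}(c) we have $y'=f_k(t)$. Hence $t$ is irrational, and $\tau(\bar x^{(j)})\to\tau(t)$.

The vector $X_k\tau(t)$ does not lie on a coordinate axis. Otherwise $\tau(t)$ would be proportional to an integer vector, and Lemma \ref{lem:tau}(d) would contradict Theorem \ref{thm:independence}. So Lemma \ref{lem:conjugates} gives $y''=\pi(X_k\tau(t))$. There are only countably many pairs $(k,t)$ with $f_k(t)=y'$, and this completes the proof.
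\end{proof}

\begin{theorem}\label{thm:sparse}
The number of cubic irrationals of height at most $H$ that are values of $r_{i,2}$ at quadratic irrationals is $o(H^4)$. These values have density zero among the totally real cubic irrationals greater than $1$.
\end{theorem}
\begin{proof}
Identify real polynomials of degree at most $3$ with $\R^4$. Let $\mathcal Z$ consist of the polynomials of degree at most $2$, together with all polynomials
\[
c\,(T-y)(T-y')(T-y''),\qquad c\in\R,\quad (y,y',y'')\in Z .
\]
This set is invariant under scaling. It is closed, since roots vary continuously where the leading coefficient is nonzero. It has measure zero, by Lemma \ref{lem:null} and because polynomial maps $\R^4\to\R^4$ preserve null sets. The compact null set $\mathcal Z\cap[-1,1]^4$ can be covered by finitely many boxes of arbitrarily small total volume. So $\mathcal Z\cap[-H,H]^4$ contains $o(H^4)$ integer points, which proves the first claim.

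The cubics with three distinct real roots, one of them greater than $1$, form a nonempty open cone. A positive proportion of the integer points in this cone are primitive, and only $o(H^4)$ integer cubics of height at most $H$ are reducible. So the number of totally real cubic irrationals $y>1$ of height at most $H$ has order $H^4$.
\end{proof}

Theorems \ref{thm:real}, \ref{thm:sign} and \ref{thm:sparse} prove Theorem B.

\section{Two Forms of Lagrange's Theorem}\label{sec:lagrange}

In Lemma \ref{lem:conjugates}, the conjugate $\xi'$ is orthogonal to $\tau(x)$. We now show that this relation forces periodicity.

\begin{theorem}\label{thm:lagrange}
Let $x>1$ be irrational and let $\xi=\CF(x)$. Then $x$ is quadratic if and only if the entries of $\xi$ lie in a cubic field $K$ and $\tau(x)\cdot\xi'=0$ for some Galois conjugate $\xi'\neq\xi$.
\end{theorem}
\begin{proof}
The condition is necessary by Theorem \ref{thm:real} and Lemmas \ref{lem:conjugates} and \ref{lem:tau}(a).

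Conversely, assume it holds, and let $\xi''$ be the third conjugate. By Theorem \ref{thm:independence} the entries of $\xi$ form a basis of $K$, so the matrix $V$ with columns $\xi,\xi',\xi''$ is invertible. Since $\tau(x)$ is orthogonal to $\xi$ and $\xi'$, we have $\tau(x)\cdot\xi''\neq0$. In particular $\xi''$ is not the complex conjugate of $\xi'$, so $V$ is real. The last row of $V^{-1}$ is proportional to $\tau(x)^\top$.

Let $v,v',v''$ be the columns of $X_k^{-1}V$. Let $\eta^\top$ and $(\eta'')^\top$ be the first and last rows of its inverse $V^{-1}X_k$. Then $v$ is positive by \eqref{eq:shift}, and $\eta''\sim\tau(x_k)$ is alternating. By Lemma \ref{lem:cones}, the columns of $X_k$ converge in direction to $\xi$, on which the first row of $V^{-1}$ takes the value $1$. So $\eta$ is positive for large $k$. Likewise the columns of $Y_k$ converge in direction to $J\tau(x)$, which is not orthogonal to $J\xi''$. So $v''=JY_k^\top J\xi''$ is alternating for large $k$. As $\eta\cdot v=\eta''\cdot v''=1$, for large $k$ we get
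\begin{equation}\label{eq:bounded}
0<\eta_jv_j<1,\qquad0<\eta''_jv''_j<1\qquad(j=1,2,3).
\end{equation}

For a permutation $hjl$ of $123$, put $P_{hjl}=v_hv'_jv''_l$, and let $\Delta=|\det V|$. By Cramer's rule, \eqref{eq:bounded} says that two of these six products differ by less than $\Delta$ if they have the same first index or the same last index. Any two permutations are joined by at most three such moves. Since $P_{132}$ and $P_{231}$ have opposite signs, all six products are less than $3\Delta$ in absolute value.

The numbers $v_j$ are nonzero elements of the fixed lattice in $K$ spanned by the entries of $\xi$. So their norms $v_jv_j'v_j''$ are bounded away from $0$. The product of the three norms equals both $P_{123}P_{231}P_{312}$ and $P_{132}P_{213}P_{321}$. It follows that the norms are bounded, and that each $P_{hjl}$ is bounded away from $0$, uniformly in $k$.

Now let $\{h,l\}=\{1,2\}$ and $\theta=v_h/v_3$, with conjugates $\theta'$ and $\theta''$. The norm of $\theta$ is bounded, and the ratios
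\[
\theta/\theta'=P_{h3l}/P_{3hl},\qquad\theta/\theta''=P_{hl3}/P_{3lh}
\]
are bounded above and below in absolute value. So all conjugates of $\theta$ are bounded. Choose a positive integer $d$ such that $d\xi$ has algebraic integer entries. The norm of $dv_3$ is a bounded nonzero integer, and its product with $\theta$ is an algebraic integer. Hence $\theta$ takes finitely many values as $k$ varies.

Thus $\CF(x_k)=v/v_3$ takes finitely many values. By Theorem \ref{thm:BOS}(a) so does $x_k$, and therefore $x$ is quadratic.
\end{proof}

\begin{corollary}\label{cor:decide}
Given cubic irrationals $y$ and $z$, one can decide whether $\xi=(y,z,1)^\top$ equals $\CF(x)$ for some quadratic irrational $x>1$.
\end{corollary}
\begin{proof}
We may assume that $y>1$ and that $y,z,1$ form a basis of a totally real cubic field, since otherwise the answer is no. Let $\xi'$ and $\xi''$ be the conjugates of $\xi$. The only candidate is the irrational number $x=r_{2,2}^{-1}(y)$, whose partial quotients are computed exactly by Definition \ref{def:algorithm}. For $k=1,2,\dots$ proceed as follows.
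\begin{enumerate}
\item If $X_k^{-1}\xi$ is not positive, answer no.
\item If neither $X_k^\top(\xi\times\xi')$ nor $X_k^\top(\xi\times\xi'')$ is alternating, answer no.
\item If $X_k^{-1}\xi\sim X_l^{-1}\xi$ for some $l<k$, answer yes.
\end{enumerate}
The negative answers are correct by \eqref{eq:shift}, Lemma \ref{lem:tau} and Theorem \ref{thm:lagrange}. In case (3), $X_l^{-1}\xi$ is the Perron vector of $\Lambda(a_{l+1})\cdots\Lambda(a_k)$, so $\xi=\CF([a_1,\dots,a_l,\overline{a_{l+1},\dots,a_k}])$.

Suppose that (1) and (2) never occur. Then $\xi=\CF(x)$ by Lemma \ref{lem:cones}, and one of the two cross products is proportional to $\tau(x)$ by Lemma \ref{lem:tau}(b). By Theorem \ref{thm:lagrange}, $x$ is quadratic, so (3) occurs.
\end{proof}

We finish by returning to arbitrary $m\ge1$ and allowing partial quotients of either sign. A sequence of integers $a_1,a_2,\dots$ has \emph{value} $\xi$ if the first columns of $\Lambda(a_1)\cdots\Lambda(a_k)$ converge to $\xi$ in projective space.

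Gow and Tamburini \cite{GT} proved that $I+N$ and its transpose generate $\mathrm{SL}_{m+1}(\Z)$ if $m\neq3$, and a subgroup of index $8$ if $m=3$. Conjugation by $\mathrm{diag}(1,-1,1,\dots)$ carries these two matrices to $R^{-1}$ and $L^{-1}$. So $R$ and $L$ generate a subgroup of finite index in $\mathrm{GL}_{m+1}(\Z)$.

\begin{theorem}\label{thm:signed}
Let $\xi=(\xi_1,\dots,\xi_m,1)^\top\in\R^{m+1}$ have entries that are linearly independent over $\Q$. The following are equivalent.
\begin{enumerate}
\item[(a)] The entries of $\xi$ form a basis of a number field.
\item[(b)] The vector $\xi$ is the value of a purely periodic sequence of integers.
\item[(c)] The vector $\xi$ is the value of an eventually periodic sequence of integers.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). By Dirichlet's unit theorem, the field contains a unit $\lambda>1$ whose images under all other embeddings have modulus less than $1$. After replacing $\lambda$ by a power, it preserves the lattice spanned by the entries of $\xi$, so $M\xi=\lambda\xi$ for some $M\in\mathrm{GL}_{m+1}(\Z)$. After taking a further power, $M$ lies in the group generated by $R$ and $L$. Thus $M=\Lambda(a_1)\cdots\Lambda(a_p)$ for some integers $a_j$.

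The eigenvalue $\lambda$ is simple and dominant, and it has degree $m+1$. Hence the entries of its left eigenvector are linearly independent over $\Q$. It follows that $M^jw\to\xi$ projectively for every nonzero integer vector $w$. Taking $w=\Lambda(a_1)\cdots\Lambda(a_l)e_1$ for $0\le l<p$ gives (b).

Clearly (b) implies (c). Assume (c), let $A$ and $M$ be the products over the preperiod and the period, and put $E=AMA^{-1}$ and $w=Ae_1$. Then $E^jw\to\xi$ projectively, so $\xi$ is an eigenvector of $E$, say with eigenvalue $\lambda$. The vectors $E^jw$ span a rational subspace containing $\xi$, which must be all of $\R^{m+1}$. So $E$ has a cyclic vector, and its eigenspaces are lines. Hence the entries of $\xi$ lie in $\Q(\lambda)$, which has degree at most $m+1$. This gives (a).
\end{proof}

\begin{example}
Let $m=2$, and let $\rho$ be the real root of $T^3-T-1$. The matrix
\[
\Lambda(-2)\Lambda(1)=\begin{pmatrix}0&-1&1\\-1&-1&-2\\1&1&1\end{pmatrix}
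\]
has dominant eigenvalue $\rho$, and the sequence $-2,1,-2,1,\dots$ has value $(\rho^2+\rho-1,\,-\rho^2,\,1)^\top$. The field $\Q(\rho)$ is not totally real. So by Theorem \ref{thm:real}, none of its irrational elements comes from an eventually periodic sequence of positive integers.
\end{example}

\begin{thebibliography}{MOSZ23}

\bibitem[AD19]{AD}
A.~Avila and V.~Delecroix, \emph{Some monoids of Pisot matrices}, in: New Trends in One-Dimensional Dynamics, Springer, 2019.

\bibitem[Ban25]{Ban}
S.~Banach, \emph{Sur les lignes rectifiables et les surfaces dont l'aire est finie}, Fund. Math. 7 (1925), 225--236.

\bibitem[BOS24]{BOS}
E.~Basser, N.~Ovenhouse and A.~Sakarda, \emph{Some aspects of higher continued fractions}, arXiv:2401.12859.

\bibitem[BOSZ26]{BOSZ}
A.~Burcroff, N.~Ovenhouse, R.~Schiffler and S.~W.~Zhang, \emph{Higher $q$-continued fractions}, European J. Combin. 131 (2026), 104244; arXiv:2408.06902.

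\bibitem[DFG+14]{Das}
K.~Dasaratha, L.~Flapan, T.~Garrity, C.~Lee, C.~Mihaila, N.~Neumann-Chun, S.~Peluse and M.~Stoffregen, \emph{Cubic irrationals and periodicity via a family of multi-dimensional continued fraction algorithms}, Monatsh. Math. 174 (2014), 549--566.

\bibitem[GK02]{GK}
F.~R.~Gantmacher and M.~G.~Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised edition, AMS Chelsea, 2002.

\bibitem[GT93]{GT}
R.~Gow and M.~C.~Tamburini, \emph{Generation of $\mathrm{SL}(n,\Z)$ by a Jordan unipotent matrix and its transpose}, Linear Algebra Appl. 181 (1993), 63--71.

\bibitem[Her50]{Her}
C.~Hermite, \emph{Extraits de lettres de M.~Ch.~Hermite \`a M.~Jacobi sur diff\'erents objets de la th\'eorie des nombres}, J. Reine Angew. Math. 40 (1850), 279--315.

\bibitem[Kar21]{Kar}
O.~Karpenkov, \emph{On a periodic Jacobi--Perron type algorithm}, arXiv:2101.12627.

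\bibitem[MGO20]{MGO}
S.~Morier-Genoud and V.~Ovsienko, \emph{$q$-deformed rationals and $q$-continued fractions}, Forum Math. Sigma 8 (2020), e13.

\bibitem[MOSZ23]{MOSZ}
G.~Musiker, N.~Ovenhouse, R.~Schiffler and S.~W.~Zhang, \emph{Higher dimer covers on snake graphs}, arXiv:2306.14389.

\bibitem[Mur15]{Mur}
N.~Murru, \emph{On the periodic writing of cubic irrationals and a generalization of R\'edei functions}, Int. J. Number Theory 11 (2015), 779--799.

\bibitem[\v{R}SK23]{RSK}
H.~\v{R}ada, \v{S}.~Starosta and V.~Kala, \emph{Periodicity of general multidimensional continued fractions using repetend matrix form}, arXiv:2307.00898.

\end{thebibliography}

\end{document}
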